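\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conv}[prop]{Convention}
\newtheorem{rema}[prop]{Remark}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Int}{\operatorname{Int}}

\title[Smoothing Legendrian Lavrentiev links]{A short proof of the smoothing theorem for Legendrian Lavrentiev links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian links, chord-arc curves, Alexander trick, Liouville flow}
\subjclass{57K33}

\begin{document}

\begin{abstract}
Prasolov showed that passing from smooth Legendrian links to Legendrian Lavrentiev (chord-arc) links does not change the set of Legendrian isotopy classes. We give a short elementary proof, valid in any contact 3-manifold. Alexander's trick takes the place of the bi-Lipschitz Sch\"onflies theorem, and regular neighborhoods are obtained by averaging along the Reeb flow.
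\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A Legendrian link assembled from pieces, for instance from edges of a Legendrian graph, usually has corners. One rounds them and expects the Legendrian type of the result to be well defined. To make this precise one needs a class of non-smooth curves and a notion of isotopy within that class.

The class of continuous curves is too large. In \cite[Section 7]{Pra} there is a continuous unknot in the standard $\mathbb R^3$ which satisfies the natural Legendrian condition but has zero Thurston--Bennequin number, and so cannot be smoothed. Other topological approaches, based on $C^0$-limits, are studied in \cite{DRS,Nak}; we do not use them.

Prasolov \cite{Pra,Pra2} found a class that works: the Lavrentiev curves, that is, the bi-Lipschitz images of smooth ones. Following a proposal of Dynnikov, he defined Legendrian isotopies of such curves (see Definition~\ref{legendrian-def}) and obtained the following result.

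\begin{theo}[{\cite[Theorem 1.1]{Pra}}]\label{main}
In a contact 3-manifold, every Legendrian isotopy class of Legendrian Lavrentiev links contains a smooth link, and any two smooth links in one class are joined by a smooth Legendrian isotopy.
\end{theo}

The purpose of this paper is to prove Theorem~\ref{main} in a simpler way. As in \cite{Pra}, the contact structure need not be coorientable, and the Lavrentiev constants need not be bounded along a given isotopy.

The outline comes from \cite{Pra}, which contains the only earlier proof known to us. One projects the link to a surface along a transverse contact field, moves the projection, corrects the enclosed area and lifts the result. For uniqueness one uses neighborhoods bounded by transverse curves and shows that the smoothing is locally constant along an isotopy. We change the way in which these steps are carried out.

In Section~\ref{surface-section} we smooth a closed curve on a surface by a single formula. We cut the curve at a point where it has a tangent, shrink it by homotheties, and fill the gap with a straight segment. This is a form of Alexander's trick \cite{Ale} (for its use with Lipschitz homeomorphisms see \cite{Ala}). It replaces Tukia's bi-Lipschitz Sch\"onflies theorem \cite{Tuk}, the bypasses and the rounding of corners used in \cite{Pra}.

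In Section~\ref{box-section} we construct the neighborhoods. The surface to which we project is the zero set of one function, obtained by averaging along Reeb trajectories in the spirit of Whitney's cross-sections \cite{Whi}. The transverse boundary comes from a union of small disks instead of a bi-Lipschitz collar. The standard contraction along the Liouville field then makes room for the area correction and keeps all lifts inside the neighborhood.

In Section~\ref{links-section} we deduce the theorem. One Reeb field serves for the whole isotopy, so we never have to compare different contact fields.

No result of \cite{Pra} is used. Apart from calculus we rely on three classical facts about surfaces, listed in Subsection~\ref{facts}. We also recover the statement from \cite{Pra} that the isotopies can be made Lipschitz (Corollary~\ref{uniform-coro}). The relative smoothing of a single subarc, which is also proved there, is not part of Theorem~\ref{main} and is not considered here.

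\section{Lavrentiev curves}
This section fixes the terminology and contains the one estimate that we need. Smooth means $C^\infty$. Manifolds carry arbitrary Riemannian metrics; the choice is irrelevant, since everything happens in compact sets. Links and their isotopies lie in the interior of the manifold.

\begin{defi}
An embedded circle is \emph{Lavrentiev} if it is rectifiable and, for some $C$, any two of its points $p,q$ bound a subarc of length at most $C\,\dist(p,q)$. A \emph{Lavrentiev link} is a finite disjoint union of such circles.
\end{defi}

Equivalently, the circle is the image of a bi-Lipschitz embedding of $\mathbb R/\mathbb Z$; one can take the parametrization with constant speed. It is enough to require this locally, because a locally bi-Lipschitz injection of a compact space is bi-Lipschitz. Such a parametrization is differentiable almost everywhere, and its derivative is nonzero wherever it exists.

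\begin{defi}
An isotopy $f_t$, $t\in[0;1]$, of a parametrized link is \emph{uniform} if the map $(s,t)\mapsto f_t(s)$ is Lipschitz and the embeddings $f_t$ are bi-Lipschitz with a common constant.
\end{defi}

Smooth isotopies are uniform. Uniform isotopies can be concatenated. They can also be composed with a smooth family of embeddings whose parameter is a Lipschitz function of $t$.

\begin{lemm}\label{comparison}
Let $\beta$ be a smooth 1-form on a surface, $Q$ a compact subset, and $c,c':[0;1]\to Q$ two $C$-Lipschitz paths with $\dist(c(s),c'(s))\le\delta$ for all $s$. Then for any interval $J\subset[0;1]$
$$\int_{c|_J}\beta-\int_{c'|_J}\beta=O(\delta),$$
with a constant depending only on $\beta$, $Q$ and $C$.
\end{lemm}

\begin{proof}
Both integrals are bounded, so we may assume that $\delta$ is small. Divide $J$ into $O(1/\delta)$ intervals of length at most $\delta$, and at each division point $s$, including the ends, join $c(s)$ to $c'(s)$ by a shortest geodesic. We get $O(1/\delta)$ loops of length $O(\delta)$. Along each loop $\beta$ differs by $O(\delta)$ from a form with constant coefficients in a chart, so its integral over the loop is $O(\delta^2)$. The sum of these integrals is the required difference, up to the integrals over the first and the last geodesic, which are $O(\delta)$.
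\end{proof}

\subsection{Classical facts about surfaces}\label{facts}
By a \emph{band} we mean a compact smooth annulus or M\"obius band. An embedded circle in the interior of a band is a \emph{core curve} if its inclusion is a homotopy equivalence. We use the following facts.

\begin{itemize}
\item[(F1)] A topologically embedded circle in the interior of a smooth surface has arbitrarily small neighborhoods which are bands having it as a core curve.
\item[(F2)] Two homotopic smooth parametrized core curves of a band are smoothly isotopic in its interior.
\item[(F3)] Green's formula $\int_{\partial\Omega}\beta=\int_\Omega d\beta$ holds for a smooth 1-form $\beta$ and a bounded plane domain $\Omega$ whose boundary consists of two disjoint rectifiable Jordan curves.
\end{itemize}

For (F1) and (F2) see \cite{Eps}, and \cite{Hat} for the passage to the smooth category. For (F3) see \cite[Chapter 10]{Apo}.

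\section{Legendrian links and Reeb chords}
Here we recall the definition of a Legendrian isotopy and draw its immediate consequences. Let $(M,\xi)$ be a contact 3-manifold. The following is \cite[Definition 3.2]{Pra}, written in terms of sequences.

\begin{defi}\label{legendrian-def}
A continuous isotopy $\{L_t\}_{t\in[0;1]}$ of Lavrentiev links is \emph{Legendrian} if, whenever $t_n\to t$ and two sequences of points $p_n\ne q_n$ of $L_{t_n}$ converge to the same point $p$, we have
$$\angle(q_n-p_n,\xi_p)\to0$$
in a $C^1$ chart at $p$. A Lavrentiev link is \emph{Legendrian} if the constant isotopy is.
\end{defi}

The chart does not matter, since a $C^1$ change of coordinates $h$ satisfies $h(q_n)-h(p_n)=D_ph(q_n-p_n)+o(|q_n-p_n|)$. From now on all Legendrian links are assumed to be Lavrentiev.

We write $\xi=\ker\alpha$ and denote by $R$ the Reeb field, defined by $\alpha(R)=1$ and $i_Rd\alpha=0$. Its flow $\varphi_s$ preserves $\alpha$. If $\xi$ is not coorientable, we take for $\alpha$ the unit covector vanishing on $\xi$; then $\alpha$ and $R$ are defined up to a common sign.

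\begin{lemm}\label{tangent}
A bi-Lipschitz parametrization of a Legendrian link is tangent to $\xi$ almost everywhere. Conversely, if $f_t$ is a uniform isotopy and each $f_t$ is tangent to $\xi$ almost everywhere, then $f_t$ is a Legendrian isotopy.
\end{lemm}

\begin{proof}
The first claim holds because the derivative is a limit of difference quotients. For the second, let $p_n,q_n\to p$ be as in Definition~\ref{legendrian-def}. These points bound an arc $c_n$ of the link $f_{t_n}$ of length $O(|q_n-p_n|)$, and the arcs $c_n$ shrink to $p$. Regarding $\alpha_p$ as a constant form in the chart, we get
$$\alpha_p(q_n-p_n)=\int_{c_n}\alpha_p=\int_{c_n}(\alpha_p-\alpha)=o(|q_n-p_n|).\qedhere$$
\end{proof}

\begin{defi}
A \emph{chord} of length $s>0$ of a link is a segment of a Reeb trajectory, traversed in time $s$, with both ends on the link. The form $\alpha$ is \emph{adapted} to a link $L$ if the trajectories starting on $L$ exist for all times $|s|\le20$ and $L$ has no chords of length at most $20$.
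\end{defi}

\begin{lemm}\label{adapted}
For any Legendrian isotopy $\{L_t\}$, some constant multiple of $\alpha$ is adapted to all the links $L_t$.
\end{lemm}

\begin{proof}
Suppose that links $L_{t_n}$ have chords with ends $p_n,q_n$ and with lengths tending to zero. After passing to a subsequence, $t_n$ converges and $p_n,q_n$ tend to a point $p$. For large $n$ we have $p_n\neq q_n$, and the line through these points tends to the direction of $R_p\notin\xi_p$. This contradicts Definition~\ref{legendrian-def}. So for some $\varepsilon>0$ no $L_t$ has a chord of length at most $\varepsilon$. We decrease $\varepsilon$ so that the flow exists for time $\varepsilon$ on the compact set $\bigcup_tL_t$, and multiply $\alpha$ by $20/\varepsilon$.
\end{proof}

\subsection{Projecting and lifting}
Let $S\subset M$ be a surface transverse to $R$ and put $\beta=\alpha|_S$. Then $d\beta$ is an area form, and the map $(q,z)\mapsto\varphi_z(q)$ pulls $\alpha$ back to $dz+\beta$. We regard $S\times\mathbb R$ as a contact manifold with the form $dz+\beta$ and denote by $\pr$ its projection to $S$.

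\begin{conv}
The form $\beta$ and the coordinate $z$ change sign together with $\alpha$, and a local choice of sign amounts to a local orientation of $S$ by $d\beta$. Accordingly, for a symmetric interval $I$, the notation $S\times I$ stands for the bundle $(\widehat S\times I)/\bigl((q,z)\sim(\iota q,-z)\bigr)$, where $\widehat S$ is the orientation covering and $\iota$ is its involution. On an orientable $S$ we fix the sign, and this is the usual product. When we integrate along a path, we continue the sign along it.
\end{conv}

By Lemma~\ref{tangent}, a Legendrian knot $(\gamma(s),z(s))$ in $S\times\mathbb R$ with a bi-Lipschitz parametrization satisfies
\begin{equation}\label{height}
z(s)=z(0)-\int_{\gamma|_{[0;s]}}\beta.
\end{equation}
In particular $\int_\gamma\beta=0$ if $S$ is orientable.

\begin{lemm}\label{projection}
If $\pr$ is injective on a Legendrian link $L\subset S\times\mathbb R$, then it is bi-Lipschitz on $L$.
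\end{lemm}

\begin{proof}
Otherwise $\dist(\pr\,p_n,\pr\,q_n)/\dist(p_n,q_n)\to0$ for some convergent sequences $p_n\ne q_n$ in $L$. By injectivity their limits coincide. Then the line through $p_n$ and $q_n$ tends to the direction of $\partial/\partial z$, which is transverse to $\xi$, a contradiction.
\end{proof}

\begin{lemm}\label{lifting}
Let $\gamma_t$ be a uniform isotopy of a circle in $S$. Suppose that either $S$ is orientable and $\int_{\gamma_t}\beta=0$ for all $t$, or the curves $\gamma_t$ are one-sided. Then $\gamma_t$ lifts to a uniform Legendrian isotopy of knots in $S\times\mathbb R$. Closed Legendrian lifts of $\gamma_0$ and $\gamma_1$ may be prescribed. Smooth curves and smooth isotopies have smooth lifts.
\end{lemm}

\begin{proof}
Put $z_t(s)=h(t)-\int_{\gamma_t|_{[0;s]}}\beta$. In the first case the lift closes up for any $h$, and we take an affine function $h$ with the prescribed values. In the second case the sign is reversed after one turn, so the lift closes up exactly when $z_t(1)=-z_t(0)$. This forces $h(t)=\frac12\int_{\gamma_t}\beta$. By Lemma~\ref{comparison} the function $z_t(s)$ is Lipschitz in $(s,t)$. Hence $(\gamma_t,z_t)$ is a uniform isotopy, and it is Legendrian by Lemma~\ref{tangent}. Smoothness is visible from the formulas.
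\end{proof}

\section{Smoothing curves on surfaces}\label{surface-section}
This section involves no contact geometry.

\begin{prop}\label{alexander}
Any bi-Lipschitz embedding $\gamma$ of $\mathbb R/\mathbb Z$ in a smooth surface without boundary is uniformly isotopic to a smooth embedding.
\end{prop}

\begin{proof}
Shifting the parameter, we assume that $\gamma'(0)$ exists. A short smooth arc $\sigma$ through $p=\gamma(0)$ transverse to $\gamma'(0)$ meets $\gamma$ only at $p$. By (F1) there is a band $A$ with core curve $\gamma$ which does not contain the ends of $\sigma$. We perturb $\sigma$ away from $\gamma$ to make it transverse to $\partial A$, and let $\tau$ be the component of $\sigma\cap A$ containing $p$.

The curve $\gamma$ joins the two sides of $\tau$. So cutting $A$ along $\tau$ gives a connected surface of Euler characteristic one with boundary, that is, a disk. We can therefore identify $A$ smoothly with the quotient of the strip $\mathbb R\times[-1;1]$ by an isometry $D(x,u)=(x+1,\pm u)$, in such a way that $\tau$ is the segment $x=0$, the point $p$ is the origin, and $\gamma$ crosses $\tau$ from left to right.

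Now $\gamma$ becomes a bi-Lipschitz arc $\gamma(s)=(x(s),u(s))$, $s\in[0;1]$, from $(0,0)$ to $(1,0)$, with $0<x(s)<1$ for $0<s<1$. Since $x'(0)>0$ and $x'(1)>0$, there is $k\in(0;1]$ such that
\begin{equation}\label{cone}
x(s)\ge ks,\qquad 1-x(s)\ge k(1-s)\qquad\text{for all }s\in[0;1].
\end{equation}
For $\lambda\in[0;1]$ we set
$$
\gamma_\lambda(s)=\begin{cases}\lambda\,\gamma(s/\lambda),&0\le s<\lambda,\\ (s,0),&\lambda\le s\le1,\end{cases}
$$
and extend $\gamma_\lambda$ to $\mathbb R$ by the rule $\gamma_\lambda(s+1)=D\gamma_\lambda(s)$. Then $\gamma_1=\gamma$, and $\gamma_0$ is the smooth middle circle of $A$. The map $(s,\lambda)\mapsto\gamma_\lambda(s)$ is Lipschitz: the two formulas agree at $s=\lambda$, and the partial derivatives of the first one, $\gamma'(s/\lambda)$ and $\gamma(s/\lambda)-(s/\lambda)\gamma'(s/\lambda)$, are bounded.

It remains to bound $|\gamma_\lambda(s')-\gamma_\lambda(s)|/|s'-s|$ from below. The points of $\mathbb Z\cup(\lambda+\mathbb Z)$ divide $\mathbb R$ into intervals. On each of them $\gamma_\lambda$ is either a unit speed segment or a copy of $\gamma$ rescaled by the same factor in the source and in the target. This settles the case when $s$ and $s'$ lie in one interval.

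Otherwise, let $s<s'$, let $a$ be the right end of the interval containing $s$, and let $b\ge a$ be the left end of the interval containing $s'$. The first coordinate $x_\lambda$ of $\gamma_\lambda$ satisfies $x_\lambda(a)=a$ and $x_\lambda(b)=b$. Inequalities~\eqref{cone} survive rescaling and hold for the segments as well, so
$$x_\lambda(s')-x_\lambda(s)\ge k(s'-b)+(b-a)+k(a-s)\ge k(s'-s).$$
Thus the maps $\gamma_\lambda$ of $\mathbb R$ to the strip are bi-Lipschitz with a common constant. They are equivariant, so the same is true of the induced maps $\mathbb R/\mathbb Z\to A$.
\end{proof}

\section{Neighborhoods of Legendrian links}\label{box-section}
We now place a Legendrian link in a neighborhood in which all questions reduce to questions about curves on a band. The notion below is a variant of the core of a regular neighborhood from \cite[Section 5]{Pra}. The form $\alpha$ is fixed.

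\begin{defi}
Let $A\subset M$ be a finite disjoint union of bands transverse to $R$. Suppose that the Reeb flow embeds $A\times[-3;3]$ in $M$, and that $\beta=\alpha|_A$ is positive on $\partial A$, oriented as the boundary of $(A,d\beta)$. Then we call $A\times[-3;3]$ a \emph{box}. For $0<r\le1$ we write $B_r=\Int A\times(-r;r)$, and $B=B_1$.

A Legendrian link $L$ is \emph{flat} in the box if $L\subset B$, this inclusion is a homotopy equivalence, and $\pr|_L$ is injective.
\end{defi}

The positivity condition does not depend on the choice of sign. The projection of a flat link consists of one core curve in each band. A trajectory of length at most $2$ starting in $B$ stays in the box, and therefore for any link $L\subset B$
\begin{equation}\label{criterion}
\pr|_L\text{ is injective}\iff L\text{ has no chords of length at most }2.
\end{equation}

\begin{prop}\label{box-existence}
Let $\alpha$ be adapted to a Legendrian link $L$, and let $U\supset L$ be open. Then $L$ is flat in a box such that $L\subset B_r\subset U$ for some $r\in(0;1]$.
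\end{prop}

We first find a surface, and then a band with short boundary in it.

\begin{lemm}\label{averaging}
Let $\alpha$ be adapted to $L$ and let $0<\eta<1$. There is a surface $S\subset M$ without boundary, transverse to $R$, such that the Reeb flow embeds $S\times(-4;4)$ in $M$ and $L\subset S\times(-\eta;\eta)$.
\end{lemm}

\begin{proof}
The link has a neighborhood $N$ on which the flow exists for $|s|\le20$, and such that any trajectory of length at most $20$ with both ends in $N$ is shorter than $\eta$. Indeed, otherwise we would obtain in the limit a chord of $L$ with length in $[\eta;20]$.

Take a smooth function $\chi\ge0$ supported in $N$ and positive on $L$. On the open set $W=\{\varphi_a(q):\ \chi(q)>0,\ |a|<5\}$ define a smooth function
$$
z(p)=-\int_{-10}^{10}s\,\chi(\varphi_sp)\,ds\Big/\int_{-10}^{10}\chi(\varphi_sp)\,ds.
$$
It changes sign together with $R$. If $p=\varphi_a(q)$ with $\chi(q)>0$ and $|a|<5$, then both integrands vanish unless $|s+a|<\eta$. A change of variable gives
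$$z(\varphi_aq)=z(q)+a,\qquad |z(q)|<\eta.$$
In particular $dz(R)=1$, so $S=\{z=0\}$ is a smooth surface transverse to $R$. Each $p\in S$ has the form $\varphi_a(q)$ with $\chi(q)>0$ and $|a|<\eta$. Hence $z(\varphi_sp)=s$ for $|s|<4$, and the point $\varphi_s(p)$ determines $s$ and $p$. Thus $S\times(-4;4)\to M$ is an injective local diffeomorphism. Finally, for $q\in L$ we have $\varphi_{-z(q)}(q)\in S$ and $|z(q)|<\eta$.
\end{proof}

\begin{lemm}\label{short-boundary}
Let $\gamma$ be a Lavrentiev circle in a surface $S$ without boundary. There is a constant $C$ with the following property. For every small $\delta>0$ there is a band $A\subset S$ with core curve $\gamma$ such that each component of $\partial A$ has a smooth regular parametrization $c:[0;1]\to S$ which is $C\delta$-close to a path $c'$ made of subarcs of $\gamma$, and both $c$ and $c'$ are $C$-Lipschitz.
\end{lemm}

\begin{proof}
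By (F1) we may assume that $S$ is the interior of a band with core curve $\gamma$. Since $\gamma$ has finite length, it is covered by the interiors of $O(1/\delta)$ disks of radius $\delta$ centered on $\gamma$. We change the radii slightly to put the disks in general position and round the corners of their union. The result is a compact connected surface whose interior contains $\gamma$, and whose boundary has length $O(1)$ and lies within $2\delta$ of $\gamma$. Let $A$ be this surface together with all relatively compact components of its complement.

No component of $\partial A$ bounds a disk in $S$: such a disk cannot contain $\gamma$, so its interior would be a relatively compact component of $S\setminus A$. Hence each component of $\partial A$ is two-sided and non-contractible, and so cuts off a half-open annulus from $S$. It follows that $A$ is a band with core curve $\gamma$.

Parametrize a component $c$ of $\partial A$ with constant speed and put $n=\lceil1/\delta\rceil$. For $j=0,\dots,n$ let $c'(j/n)$ be a point of $\gamma$ nearest to $c(j/n)$. Consecutive points $c'(j/n)$ are $O(\delta)$ apart, so by the Lavrentiev condition they bound subarcs of $\gamma$ of length $O(\delta)$. Traversing these subarcs with constant speed we obtain $c'$.
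\end{proof}

\begin{proof}[Proof of Proposition~\ref{box-existence}]
Choose $\eta<1/4$ so that all trajectories of length at most $8\eta$ starting on $L$ lie in $U$, and take $S$ from Lemma~\ref{averaging}. Since $L$ has no short chords, $\pr|_L$ is injective, and by Lemma~\ref{projection} the link $\pr(L)$ is Lavrentiev. We shrink $S$ to a union of disjoint neighborhoods of the components of $\pr(L)$, so small that $S\times[-7\eta;7\eta]\subset U$. From here on the components are treated separately, so we assume that $L$ is a knot and put $\gamma=\pr(L)$.

Take the band $A$ from Lemma~\ref{short-boundary}. Let $c$ be a component of $\partial A$, with the boundary orientation, and let $c'$ be the corresponding path in $\gamma$. By~\eqref{height}, the integral of $\beta$ over any part of $c'$ is a difference of two values of $z$ on $L$, so its absolute value is less than $2\eta$. By Lemma~\ref{comparison} we can fix $\delta$ so small that
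\begin{equation}\label{small-integrals}
\Bigl|\int_{c|_J}\beta\Bigr|<3\eta\qquad\text{for every interval }J\subset[0;1].
\end{equation}

The number $I=\int_c\beta$ is positive. Indeed, if $A$ is an annulus, then $\int_\gamma\beta=0$, and by (F3) $I$ is the area of the region between $\gamma$ and $c$. If $A$ is a M\"obius band, then Stokes' formula on $\widehat A$ shows that $I$ is the area of $A$.

As in the construction of a core in \cite{Pra}, we spread this integral evenly along $c$. Put
$$g(c(s))=sI-\int_{c|_{[0;s]}}\beta=s\int_{c|_{[s;1]}}\beta-(1-s)\int_{c|_{[0;s]}}\beta.$$
This is a smooth function on the closed curve $c$, and $\beta+dg=I\,ds$ is positive on $c$. By~\eqref{small-integrals} we have $|g|<3\eta$. We do this for each component of $\partial A$ and extend $g$ to $A$ by cutting it off in a collar of $\partial A$, so that still $|g|<3\eta$. The collar is orientable, so signs cause no difficulty.

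Now replace $A$ by the graph of $g$. The new flow coordinate is $z'=z-g$, and $\alpha=dz'+(\beta+dg)$. The set $\{|z'|\le3\}$ over $A$ lies in $\{|z|<4\}$, so it is a box. The knot $L$ lies in $\{|z'|<4\eta\}$, which is contained in $\{|z|<7\eta\}\subset U$, and it projects injectively onto a core curve. So we can take $r=4\eta$.
\end{proof}

\subsection{Contracting a box}

\begin{prop}\label{inside-box}
The following holds for any box.
\begin{enumerate}
\item Each $B_r$ contains a smooth flat link.
\item Any flat link is joined to a smooth flat link by a uniform Legendrian isotopy in $B$.
\item Any two smooth flat links are smoothly Legendrian isotopic in $B$.
\end{enumerate}
\end{prop}

The components of $B$ are disjoint, and each contains one component of a flat link. So we may assume that $A$ is a single band.

Define the Liouville field $Y$ on $A$ by $i_Yd\beta=\beta$; it does not depend on the choice of sign. Since $\beta$ is positive on $\partial A$, the field $Y$ points outward there. Hence the flow $\psi_T$ of $-Y$ is defined on $A$ for all $T\ge0$, and $\psi_T^*\beta=e^{-T}\beta$. The maps
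$$\kappa_T:A\times\mathbb R\to A\times\mathbb R,\qquad\kappa_T(q,z)=(\psi_T(q),e^{-T}z),$$
are embeddings which multiply $dz+\beta$ by $e^{-T}$. They send flat knots to flat knots. So a flat knot $L$ is joined to $\kappa_T(L)$ by a uniform Legendrian isotopy in $B$, which is smooth if $L$ is smooth.

\begin{lemm}\label{contraction}
Let $\gamma_t$ be a uniform isotopy of core curves of $A$, and let $0<r\le1$. There are $T\ge0$ and a uniform Legendrian isotopy $K_t$ of flat knots in $B_r$ with the following properties. For $i=0,1$, if $\gamma_i$ is the projection of a given flat knot $L_i$, then $K_i=\kappa_T(L_i)$. The knot $K_t$ is smooth if $\gamma_t$ is, and the whole isotopy is smooth if the isotopy $\gamma_t$ is.
\end{lemm}

\begin{proof}
First we modify $\gamma_t$ so that Lemma~\ref{lifting} applies. If $A$ is a M\"obius band, it applies already, and we put $\widetilde\gamma_t=\gamma_t$ and $T_1=0$.

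Let $A$ be an annulus. The function $m(t)=\int_{\gamma_t}\beta$ is Lipschitz by Lemma~\ref{comparison}. Take a closed 1-form $\theta$ on $A$ with $\int_{\gamma_t}\theta=1$, and let $\nu_a$ be the local flow of the field $V$ defined by $i_Vd\beta=\theta$. Since $L_V\beta=\theta+d(\beta(V))$, the map $\nu_a$ adds exactly $a$ to the integral of $\beta$ over any closed curve homotopic to $\gamma_t$. For some $a_0>0$ and all $|a|\le a_0$, the map $\nu_a$ is defined on the compact set $\psi_1(A)\subset\Int A$ and sends it into $\Int A$. Choose $T_1\ge1$ with $e^{-T_1}\max|m|\le a_0$ and put
$$\widetilde\gamma_t=\nu_{a(t)}\circ\psi_{T_1}\circ\gamma_t,\qquad a(t)=-e^{-T_1}m(t).$$
This is a uniform isotopy of core curves with $\int_{\widetilde\gamma_t}\beta=0$. If $\gamma_i=\pr(L_i)$, then $m(i)=0$, and so $\widetilde\gamma_i=\pr(\kappa_{T_1}(L_i))$.

In both cases Lemma~\ref{lifting} lifts $\widetilde\gamma_t$ to a uniform Legendrian isotopy $\widetilde K_t$ in $\Int A\times\mathbb R$, with $\widetilde K_i=\kappa_{T_1}(L_i)$ whenever $L_i$ is given. The coordinate $z$ is bounded on this isotopy. Hence $K_t=\kappa_{T_2}(\widetilde K_t)$ lies in $B_r$ for large $T_2$, and we take $T=T_1+T_2$. Each step preserves the smoothness of a curve and of an isotopy.
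\end{proof}

\begin{proof}[Proof of Proposition~\ref{inside-box}]
(1) Apply Lemma~\ref{contraction} to the constant isotopy of a smooth core curve.

(2) Let $L$ be flat. By Lemma~\ref{projection} and Proposition~\ref{alexander}, its projection is uniformly isotopic in $\Int A$ to a smooth curve. By Lemma~\ref{contraction}, some $\kappa_T(L)$ is joined to a smooth flat knot by a uniform Legendrian isotopy in $B$. Precede it by the isotopy from $L$ to $\kappa_T(L)$.

(3) Let $L_0$ and $L_1$ be smooth and flat. They are transverse to $\partial/\partial z$, so their projections are smooth core curves, which we orient so that they are homotopic. By (F2) and Lemma~\ref{contraction}, the knots $\kappa_T(L_0)$ and $\kappa_T(L_1)$ are smoothly Legendrian isotopic in $B$ for some $T$. Hence so are $L_0$ and $L_1$.
\end{proof}

\section{Proof of the smoothing theorem}\label{links-section}
The two assertions of Theorem~\ref{main} are the two propositions below.

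\begin{prop}\label{existence}
Every Legendrian link is joined to a smooth Legendrian link by a uniform Legendrian isotopy.
\end{prop}

\begin{proof}
By Lemma~\ref{adapted} and Proposition~\ref{box-existence} the link is flat in some box. Apply Proposition~\ref{inside-box}\,(2).
\end{proof}

\begin{prop}\label{uniqueness}
If $\{L_t\}_{t\in[0;1]}$ is a Legendrian isotopy and the links $L_0$ and $L_1$ are smooth, then $L_0$ and $L_1$ are smoothly Legendrian isotopic.
\end{prop}

\begin{proof}
By Lemma~\ref{adapted} we may fix $\alpha$ adapted to all $L_t$. For each $t$, Proposition~\ref{box-existence} gives a box in which $L_t$ is flat. By Proposition~\ref{inside-box}\,(1) and~(3), smooth flat links in this box exist and lie in one smooth Legendrian isotopy class. Denote it by $\mathcal K(t)$.

This class does not depend on the box. Indeed, let $L_t$ be flat in two boxes, with the corresponding open sets $B$ and $B'$. By Proposition~\ref{box-existence} it is flat in a third box such that $L_t\subset B''_r\subset B\cap B'$. Take a smooth link $K\subset B''_r$ which is flat in the third box. The inclusions of $L_t$ in $B''_r$, $B$ and $B'$, and that of $K$ in $B''_r$, are homotopy equivalences. Hence so are the inclusions of $K$ in $B$ and $B'$. By~\eqref{criterion} for the third box, $K$ has no chords of length at most $2$. By~\eqref{criterion} for the first two boxes, $K$ is flat in both of them. So they define the same class.

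The class $\mathcal K(t)$ is locally constant. Indeed, let $L_{t_0}$ be flat in a box. For $t$ close to $t_0$ the link $L_t$ lies in $B$ and is homotopic to $L_{t_0}$ there. It has no chords of length at most $2$, because $\alpha$ is adapted to it. So by~\eqref{criterion} it is flat in the same box.

Thus $\mathcal K(0)=\mathcal K(1)$. The links $L_0$ and $L_1$ are smooth, so they belong to $\mathcal K(0)$ and $\mathcal K(1)$ respectively.
\end{proof}

\begin{rema}
The proof respects orientations and numberings of components. Such data on $L_t$ are transferred to every flat link of a box by the homotopy equivalences with $B$, and the isotopies in Proposition~\ref{inside-box} stay in $B$.
\end{rema}

\begin{coro}\label{uniform-coro}
Legendrian isotopic Lavrentiev links are joined by a uniform Legendrian isotopy.
\end{coro}

\begin{proof}
Smooth both links by Proposition~\ref{existence}, and join the two smooth links by the smooth isotopy from Proposition~\ref{uniqueness}.
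\end{proof}

\end{document}
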